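\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm0}{Theorem}
\newtheorem{cor0}[thm0]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cb}{\mathbb C}
\newcommand{\rb}{\mathbb R}
\newcommand{\qb}{\mathbb Q}
\newcommand{\zb}{\mathbb Z}
\newcommand{\cp}{\mathbb CP}
\newcommand{\oc}{\mathcal O}
\newcommand{\tc}{\mathcal T}
\newcommand{\vc}{\mathcal V}
\newcommand{\wc}{\mathcal W}
\newcommand{\ci}{\mathcal C^\infty}
\newcommand{\gl}{\mathfrak g}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\ol\partial}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Deformations and stability of the embeddability of compact pseudoconcave CR submanifolds of flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
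Let $M$ be a compact connected generic $2$-concave CR submanifold of a flag manifold $X$. We prove that all small perturbations of its CR structure remain embeddable in $X$ if and only if $H^2(X,M;\cb)=0$, and that otherwise some of them embed in no projective space. For $X=\cp^n$ we classify all small perturbations by representations of $\pi_2(X,M)$ in $SL(n+1,\cb)$.
\end{abstract}

{\let\thefootnote\relax\footnotetext{{\it A.M.S. Classification}: 32V30, 32V20, 32G07, 32M10.\newline
{\it Key words}: CR structures, embeddings, pseudoconcavity, flag manifolds, holonomy.}}

A compact CR submanifold of a complex manifold may cease to be embeddable when its CR structure is slightly moved. Conditions which prevent this were found by Tanaka \cite{Ta} for strictly pseudoconvex manifolds, and by Hamilton \cite{Ha} and Kiremidjian \cite{Ki} for boundaries of complex manifolds.

In arbitrary codimension, Polyakov \cite{Po} proved stability for a compact generic regular $3$-concave submanifold $M\subset X$ such that $H^{0,1}(M,T_{1,0}X)=0$. Laurent-Thi\'ebaut \cite{LT} replaced $3$ by $2$ for horizontal perturbations, which keep the complex tangent bundle fixed. She also studied $X=\cp^n$ with no cohomological hypothesis. Brinkschulte, Hill and Nacinovich \cite{BHN} obtained projective embeddings for perturbations of $2$-concave manifolds which leave the structure unchanged along a divisor. For quadrics which are only $1$-concave, stability fails \cite{Bi}.

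Three questions remain. When does the cohomological hypothesis hold? Is it necessary? What are the perturbed manifolds when it fails? We answer the first two in all flag manifolds $X=G/P$, and the third in $\cp^n$. Everything is of class $\ci$ unless otherwise stated. A \emph{perturbation} is any integrable CR structure close to the given one in the $\ci$ topology, horizontal or not.

The first result says that stability is a topological property.

\begin{thm0}\label{main}
Let $M$ be a compact connected generic $2$-concave CR submanifold of a flag manifold $X$. The following conditions are equivalent:

(i) every sufficiently small perturbation of the CR structure of $M$ is induced by an embedding of $M$ in $X$ close to the inclusion;

(ii) every sufficiently small perturbation is embeddable in some projective space;

(iii) $H^{0,1}(M,T_{1,0}X)=0$;

(iv) $H^2(X,M;\cb)=0$, that is, $b_1(M)=0$ and the restriction $H^2(X,\cb)\to H^2(M,\cb)$ is injective.
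\end{thm0}

The implication (iii)$\Rightarrow$(i) is the one proved in \cite{Po} and \cite{LT} under their additional hypotheses. The main point here is the equivalence with (ii) and (iv). Both alternatives occur.

\begin{cor0}\label{orbit}
If the closed orbit of a real form of $G$ in $X=G/P$ is $2$-concave, then it satisfies the conditions of Theorem \ref{main}.
\end{cor0}

This covers the $2$-concave quadrics, and the manifolds $\{\sum z_j\ol\zeta_j=0\}\subset\cp^n\times\cp^n$, $n\geq3$, considered in \cite{Po} and \cite{LT}.

\begin{cor0}\label{tube}
Let $Y\subset\cp^n$ be a connected complex submanifold of dimension at least $2$ and codimension at least $3$, and let $M$ be the boundary of a thin tube around $Y$. If $b_1(Y)=0$, then $M$ is stably embeddable in $\cp^n$. If $b_1(Y)\neq0$, then $M$ has arbitrarily small horizontal perturbations with no $\mathcal C^1$ CR embedding in any projective space.
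\end{cor0}

The product of a plane cubic and a line, embedded in $\cp^5$, gives an unstable hypersurface of signature $(2,2)$. So the case $X=\cp^n$ of Theorem 1 in the preprint \cite{LT} does not hold as stated. Its proof treats the homogeneous coordinates as CR functions on $M$. They are sections of $\oc(1)$, and there are obstructions to perturbing them.

In $\cp^n$ we can describe every small perturbation, embeddable or not. Let $\Sigma\subset S^{2n+1}$ be the circle bundle over $M$, and set $\Gamma=\pi_1(\Sigma)\simeq\pi_2(\cp^n,M)$.

\begin{thm0}\label{moduli}
Let $M$ be a compact connected generic $2$-concave CR submanifold of $\cp^n$. There exist a neighborhood $U$ of $M$ and complex structures $J_\rho$ on $U$ with the following properties. They depend continuously on a representation $\rho:\Gamma\to SL(n+1,\cb)$ close to the trivial one, and the trivial representation gives the usual structure. Moreover:

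(i) every sufficiently small perturbation of the CR structure of $M$ is induced by an embedding of $M$ in some $(U,J_\rho)$, with the embedding close to the inclusion and $\rho$ close to the trivial representation;

(ii) the conjugacy class of such a $\rho$ is determined by the perturbation;

(iii) the perturbed manifold is embeddable in $\cp^n$ if and only if $\rho$ is trivial.
\end{thm0}

We do not prove such a classification in other flag manifolds. Both theorems rest on the following extension of Bott's theorem \cite{Bo} to pseudoconcave submanifolds.

\begin{thm0}\label{bott}
Let $M$ be a compact connected generic $q$-concave CR submanifold of a flag manifold $X$, with $q\geq1$.

(i) CR functions on $M$ are constant. For every homogeneous vector bundle $E$ on $X$, the exterior product
$$\bigoplus_{a+b=j,\ b<q}H^a(X,E)\otimes H^{0,b}(M)\longrightarrow H^{0,j}(M,E)$$
is bijective for $j<q$ and injective for $j=q$.

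(ii) If $1\leq j<q$ and $H^i(X,M;\cb)=0$ for $2\leq i\leq j$, then $H^{0,j}(M)\simeq H^{j+1}(X,M;\cb)$. In particular $H^{0,1}(M)\simeq H^2(X,M;\cb)$ if $q\geq2$.

(iii) If $X=\cp^n$, then $H^{0,j}(M)\simeq H^j(\Sigma,\cb)$ for all $j<q$.
\end{thm0}

The model for Theorem \ref{bott} is the theorem of Ogus \cite{Og} on formal neighborhoods of projective subvarieties. From it we take the idea of letting differential operators act on cohomology. For related extension theorems in degree $0$, see Koll\'ar \cite{Ko}. The use of semicontinuity to perturb embeddings goes back to Kodaira and to \cite{Ta}. Leaf spaces of foliations were used by Falla Luza, Loray and Pereira \cite{FLP} to produce non-algebraic neighborhoods of projective manifolds. The proof of Theorem \ref{moduli} adapts the classical theory of holomorphic projective connections (see \cite{KO}). No Nash--Moser process and no local embedding theorem is needed.
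\medskip

Sections \ref{s1} and \ref{s2} fix the notation and collect the analytic tools. Theorem \ref{bott} is proved in Section \ref{s3}, and Theorem \ref{main} and its corollaries in Section \ref{s4}. Section \ref{s5} contains the proof of Theorem \ref{moduli}.

\section{CR structures and Whitney forms}\label{s1}

A \emph{CR structure} on a manifold $M$ is an involutive subbundle $H_{0,1}M\subset T_\cb M$ which meets its conjugate only in $0$. A real covector annihilating $H_{0,1}M$ is called \emph{characteristic}. The structure is \emph{$q$-concave} if the Levi form at every nonzero characteristic covector has at least $q$ negative eigenvalues.

A \emph{CR bundle} is a smooth complex vector bundle $E$ with an operator $\opa_b$ on $E$-valued $(0,j)$-forms which satisfies the Leibniz rule and $\opa_b^2=0$. We write $H^{0,j}(M,E)$ for its cohomology, and omit $E$ when it is the trivial line bundle. The quotient $\Theta_M=T_\cb M/H_{0,1}M$ is a CR bundle, $\opa_b$ being the Lie derivative along $H_{0,1}M$. We denote its rank by $n$ and set $K_M=\Lambda^n\Theta_M^*$.

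A CR map $f$ from $M$ to a complex manifold $X$ induces a CR morphism $\Theta_M\to f^*T_{1,0}X$. An embedding $f$ is a \emph{CR embedding} if this morphism is injective, and it is \emph{generic} if the morphism is bijective.

Let $M\subset X$ be compact, connected and generic. A holomorphic section defined near $M$ is determined near $M$ by its restriction to $M$. If $M$ is $1$-concave, we also have two classical facts.

(A) Every $\mathcal C^1$ CR map from $M$ to a complex manifold extends holomorphically to a neighborhood of $M$ \cite{BP,HN}.

(B) The boundary of a thin tube around $M$ has a negative Levi eigenvalue at each point. By Andreotti's theorem \cite{An}, the meromorphic functions on the tube form a finitely generated field of transcendence degree at most $n$.
\medskip

Let $E$ be a holomorphic vector bundle on $X$. The \emph{Whitney forms} $\wc^{0,j}(E)$ are the smooth $E$-valued $(0,j)$-forms on $X$ modulo those which vanish to infinite order on $M$. Since $M$ is generic, restriction gives
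$$H^j(\wc^{0,\bullet}(E),\opa)\simeq H^{0,j}(M,E)$$
(see \cite{Na}). Indeed, let $r_i$ be local defining functions of $M$, and filter the kernel of the restriction by the powers of the ideal generated by the $r_i$ and $\opa r_i$. The $\opa r_i$ are independent, so the quotients are exact Koszul complexes, and one concludes by Borel's lemma.

Likewise the de Rham complex of Whitney forms computes $H^*(M,\cb)$. Hence the forms vanishing to infinite order on $M$ compute $H^*(X,M;\cb)$.

A holomorphic differential operator $E\to E'$ acts on $(0,j)$-forms, coefficient by coefficient in holomorphic coordinates. This action commutes with $\opa$, respects composition and passes to Whitney forms. \emph{Holomorphic differential operators on $X$ therefore act on the groups $H^{0,j}(M,E)$.}

\section{Perturbation of the $\opa_b$-cohomology}\label{s2}

Let $M$ be compact. Since the $\ci$ topology is metrizable, we may argue with sequences. We write $M_\nu\to M$ if the $M_\nu$ are CR structures on the same manifold which converge to that of $M$. We identify $H_{0,1}M_\nu$ with $H_{0,1}M$ by orthogonal projection, and similarly $\Theta_{M_\nu}$ with $\Theta_M$.

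We write $(M_\nu,E_\nu)\to(M,E)$ if moreover the $E_\nu$ are CR structures on the smooth bundle $E$, and the coefficients of their operators $\opa_\nu$ converge in $\ci$ to those of $\opa_b$. For instance $(M_\nu,\Theta_{M_\nu})\to(M,\Theta_M)$.

The following estimate is well known for a fixed structure \cite{HN,SW}. We recall the proof in order to check that it is uniform.

\begin{lem}\label{sub}
Let $M$ be $q$-concave, $j<q$ and $(M_\nu,E_\nu)\to(M,E)$. For $\nu$ large and all $s\geq0$, the smooth $E$-valued $(0,j)$-forms satisfy the Sobolev estimate
\begin{equation}\label{est}
\|u\|_{s+1/2}\leq C_s\big(\|\opa_\nu u\|_s+\|\opa_\nu^*u\|_s+\|u\|_0\big),
\end{equation}
with $C_s$ independent of $\nu$.
\end{lem}

\begin{proof}
Commutators with pseudodifferential operators of order $s$ with scalar principal symbol have order $s$. So, by interpolation, it is enough to treat $s=0$, microlocally near a nonzero covector $\xi$. If $\xi$ is not characteristic, the complex is elliptic there.

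If $\xi$ is characteristic, choose a local orthonormal frame $Z_k$ of $H_{0,1}M$ which diagonalizes the Levi form at $\xi$. Let $\lambda_k$ be the symbol of $[Z_k,Z_k^*]$ at $\xi$. At least $q$ of the $\lambda_k$ are negative. Let $\epsilon_k$ and $\iota_k$ be the exterior and interior products attached to the frame. For any constants $a_k\in(0,1)$, integration by parts gives
$$\|\opa_bu\|^2+\|\opa_b^*u\|^2=\sum_k(1-a_k)\|Z_ku\|^2+\sum_ka_k\|Z_k^*u\|^2+(Cu,u)+e(u),$$
where
$$C=\sum_{k,l}\epsilon_k\iota_l[Z_k,Z_l^*]-\sum_ka_k[Z_k,Z_k^*]$$
and $|e(u)|\lesssim\|u\|\big(\|u\|+\sum\|Z_ku\|+\sum\|Z_k^*u\|\big)$.

The symbol of $C$ at $\xi$ has the eigenvalues $\sum_{k\in J}\lambda_k-\sum_ka_k\lambda_k$, with $|J|=j$. Take $a_k$ close to $1$ when $\lambda_k<0$, and close to $0$ otherwise. Since $j<q$, all these eigenvalues are then positive, and G{\aa}rding's inequality gives the estimate near $\xi$.

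The positivity of a symbol is an open condition. So the same $a_k$ and the same finite microlocal partition of unity work for all large $\nu$.
\end{proof}

By \cite{KN}, the Hodge decomposition holds for smooth forms of degree $j<q$. In particular \emph{$H^{0,j}(M,E)$ is finite dimensional for $j<q$}, and it is represented by harmonic forms.

\begin{prop}\label{semi}
Let $M$ be $2$-concave and $(M_\nu,E_\nu)\to(M,E)$.

(a) For $j=0,1$ and $\nu$ large, $\dim H^{0,j}(M_\nu,E_\nu)\leq\dim H^{0,j}(M,E)$.

(b) Assume $H^{0,1}(M,E)=0$. If $f_\nu\to0$ are $\opa_\nu$-closed $(0,1)$-forms, then for $\nu$ large $f_\nu=\opa_\nu u_\nu$ with $u_\nu\to0$. Every CR section of $E$ is a limit of CR sections of $E_\nu$, and $\dim H^{0,0}(M_\nu,E_\nu)=\dim H^{0,0}(M,E)$ for $\nu$ large.

(c) Assume that the CR functions on $M$ are constant. If $\varphi_\nu$ are functions and $\opa_\nu\varphi_\nu\to a$, then $a$ is $\opa_b$-exact.
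\end{prop}

\begin{proof}
By \eqref{est}, a sequence $u_\nu$ which is bounded in $L^2$, and for which $\opa_\nu u_\nu$ and $\opa_\nu^*u_\nu$ are bounded in $\ci$, has a subsequence converging in $\ci$. Applied to orthonormal families of harmonic forms, this gives (a).

In (c), normalize $\varphi_\nu$ to have mean value $0$. The norms $\|\varphi_\nu\|_0$ are bounded, for otherwise a subsequence of $\varphi_\nu/\|\varphi_\nu\|_0$ would converge to a nonconstant CR function. So a subsequence of $\varphi_\nu$ converges to a primitive of $a$.

In (b), $H^{0,1}(M_\nu,E_\nu)=0$ for $\nu$ large by (a). By \eqref{est} and Rellich's lemma, $\|g\|_0\leq C(\|\opa_\nu g\|_0+\|\opa_\nu^*g\|_0)$ for $(0,1)$-forms, uniformly for $\nu$ large. A section $u$ orthogonal to $\ker\opa_\nu$ can be written $u=\opa_\nu^*g$ with $\opa_\nu g=0$. Hence
$$\|u\|_0^2=(\opa_\nu u,g)\leq C\|\opa_\nu u\|_0\|u\|_0,$$
and $\|u\|_s\leq C_s\|\opa_\nu u\|_s$ by \eqref{est}. This proves the first assertion. Apply it to $f_\nu=\opa_\nu\sigma$, where $\sigma$ is a CR section of $E$. Together with (a), this gives the remaining assertions.
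\end{proof}

\section{The $\opa_b$-cohomology in flag manifolds}\label{s3}

Write $X=G/P$, where $G$ is complex semisimple and simply connected, with Lie algebra $\gl$, and $P$ is a proper parabolic subgroup. The homogeneous bundles are the bundles $E_V=G\times_PV$, where $V$ is a finite dimensional rational $P$-module. We use the following standard facts \cite{Bo,Ja}.

Every smooth line bundle on $X$ has a holomorphic structure, and it is homogeneous. We have $H^a(X,\oc)=0$ and $H^0(X,\Omega^a)=0$ for $a>0$, and $H^1(X,T_{1,0}X)=0$. The bundle $L=K_X^{-1}$ is very ample, its ring of sections is generated in degree one, and $H^a(X,L^k)=0$ for $a>0$, $k\geq0$.

In this section $M$ is as in Theorem \ref{bott}.

\subsection{Lifting to the group}

For a finite dimensional $P$-module $V$, let $C_X(V)$ be the Dolbeault complex of $E_V$ on $X$, and let $C_M(V)=\wc^{0,\bullet}(E_V)$. We extend both to all rational $P$-modules by taking inductive limits. In each degree they are exact functors of $V$.

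Let $R=\cb[P]$, with $P$ acting by left translations. The sections of $E_R$ are the functions on $G$ which are regular along the fibers of $G\to X$, so $E_R$ is the direct image of $\oc_G$. Since $G$ and the map $G\to X$ are affine, GAGA shows that the cohomology of $C_X(R)$ is $\cb[G]$, placed in degree $0$.

Right translations make $C_X(R)$ and $C_M(R)$ into complexes of rational $P$-modules. The rational cohomology $H^a(P,R\otimes V)$ is $V$ for $a=0$, and vanishes for $a>0$ \cite{Ja}. It commutes with the exact functors above. Hence, in terms of hypercohomology,
\begin{equation}\label{hyper}
H^*(C_Z(V))=\mathbb H^*\big(P,C_Z(R)\otimes V\big),\qquad Z=X,M.
\end{equation}
For $Z=X$ and $V=\cb$, this says that $H^0(P,\cb[G])=\cb$ and $H^a(P,\cb[G])=0$ for $a>0$.

Set $N^b=H^b(C_M(R))$. Regular functions on $G$, and the vector fields $\ell(Y)$, $Y\in\gl$, which generate the left translations, are holomorphic differential operators on $E_R$. So they act on $N^b$, and the Leibniz rule holds. Let $W^b\subset N^b$ be the subspace annihilated by $\ell(\gl)$.

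\begin{lem}\label{hopf}
For $b<q$, the multiplication $\cb[G]\otimes W^b\to N^b$ is bijective, and $P$ acts trivially on $W^b$.
\end{lem}

\begin{proof}
The space $N^b$ is the inductive limit of the spaces $H^{0,b}(M,E_V)$, where $V\subset R$ is finite dimensional. Each of them is a $\gl$-module, and it is finite dimensional because $b<q$. As $G$ is semisimple and simply connected, $\ell$ integrates to a rational action of $G$ on $N^b$.

By the Leibniz rule, the multiplication $\cb[G]\otimes N^b\to N^b$ is $G$-equivariant. Thus $N^b$ is a quasi-coherent sheaf on $G$ which is equivariant under left translations. Such a sheaf is free on its invariant sections. This is the first assertion.

A vector field on $G$ which generates right translations is a combination $\sum f_i\,\ell(Y_i)$ with $f_i\in\cb[G]$. This is an identity between differential operators on $E_R$, so it holds on $N^b$. Hence the Lie algebra of $P$ annihilates $W^b$. Since $P$ is connected, it acts trivially.
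\end{proof}

\subsection{Proof of Theorem \ref{bott}}

(i) By Lemma \ref{hopf}, for $b<q$ we have $H^0(P,N^b)=W^b$, and $H^a(P,N^b)=0$ if $a>0$. The spectral sequence of \eqref{hyper} for $V=\cb$ then shows that the inclusion $\cb\subset R$ induces isomorphisms
$$H^{0,b}(M)\simeq W^b,\qquad b<q.$$
Represent a basis of $W=\bigoplus_{b<q}W^b$ by closed scalar Whitney forms. The exterior product defines a morphism of complexes, natural in $V$,
$$\mu_V:C_X(V)\otimes W\longrightarrow C_M(V).$$

By Lemma \ref{hopf}, $\mu_R$ is bijective on cohomology in degrees $<q$, and its source has no cohomology in degree $q$. So the cone of $\mu_R$ is acyclic in degrees $<q$. This property is preserved by tensoring with $V$ and taking hypercohomology. By \eqref{hyper}, the cone of $\mu_V$ is acyclic in degrees $<q$. This is the assertion on the exterior product.

In particular $H^{0,0}(M,\Omega^1)=H^0(X,\Omega^1)\otimes W^0=0$. So every CR function on $M$ has zero differential, and $W^0=\cb$. We record that
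\begin{equation}\label{ext}
H^{0,0}(M,E)=H^0(X,E)\quad\text{for every homogeneous bundle }E.
\end{equation}

(ii) By induction on $j$, we may assume $W^b=0$ for $0<b<j$. Let $H^i(X,M;E)$ be the $\opa$-cohomology of the $E$-valued forms which vanish to infinite order on $M$. By (i) and the long exact sequence of the pair,
$$H^i(X,M;E)=0\quad(i\leq j),\qquad H^{j+1}(X,M;E)\simeq H^0(X,E)\otimes W^j.$$
For $E=\Omega^p$, $p\geq1$, all these groups vanish.

Consider the de Rham complex of the forms which vanish to infinite order on $M$. It follows that its subcomplex of forms of holomorphic degree $\geq1$ is acyclic in degrees $\leq j+2$. Therefore
$$H^{j+1}(X,M;\cb)\simeq H^{j+1}(X,M;\oc)\simeq W^j.$$

(iii) The $\cb^*$-invariant holomorphic $p$-forms on $\cb^{n+1}\setminus\{0\}$ are the sections of $\Lambda^p\cb^{n+1}\otimes\oc(-p)$. The Whitney forms with values in these bundles make up a double complex. It is obtained from the Whitney de Rham complex of $M$ by adjoining the connection form $\pa\log|x|^2$, so it computes $H^*(\Sigma,\cb)$. By (i), the columns $p\geq1$ have no cohomology in degrees $<q$. Hence the projection on the column $p=0$ is an isomorphism in degrees $<q$. \qed

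\section{Stability of embeddability in flag manifolds}\label{s4}

In this section $M$ is as in Theorem \ref{main}. Theorem \ref{bott} gives
\begin{equation}\label{h1}
H^{0,1}(M,E)\simeq H^1(X,E)\oplus\big(H^0(X,E)\otimes H^2(X,M;\cb)\big)
\end{equation}
for every homogeneous bundle $E$. For $E=T_{1,0}X$ this proves (iii)$\Leftrightarrow$(iv). Since $X$ is projective, (i) implies (ii). It remains to prove (iv)$\Rightarrow$(i) and (ii)$\Rightarrow$(iv).

\subsection{Embedding of small perturbations}

Assume $H^2(X,M;\cb)=0$, and let $M_\nu\to M$. Embed $X$ in $\cp^N$ by a basis $\sigma_0,\dots,\sigma_N$ of $H^0(X,L)$, where $L=K_X^{-1}$. Set $p(k)=\dim H^0(X,L^k)$ and $L_\nu=K_{M_\nu}^{-1}$.

By \eqref{h1}, $H^{0,1}(M,L^k)=0$ for $k\geq0$. By \eqref{ext} and Proposition \ref{semi}(b), there are CR sections $\sigma_i^\nu$ of $L_\nu$ converging to $\sigma_i$. They define CR maps $f_\nu:M_\nu\to\cp^N$ which converge to the inclusion. Moreover, for each fixed $k$, $\dim H^{0,0}(M_\nu,L_\nu^k)=p(k)$ when $\nu$ is large.

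Let $S_k$ be the space of forms of degree $k$ on $\cp^N$. The evaluation maps $S_k\to H^{0,0}(M_\nu,L_\nu^k)$ have rank at most $p(k)$, and they converge to a map of rank $p(k)$. So their kernels $I_k^\nu$ have codimension $p(k)$ and converge to the degree $k$ part of the ideal of $X$. Clearly $S_1I_k^\nu\subset I_{k+1}^\nu$.

By Gotzmann's theorem \cite{Go}, for $k$ large the Hilbert scheme of subschemes of $\cp^N$ with Hilbert polynomial $p$ is the scheme of pairs of subspaces $I\subset S_k$, $J\subset S_{k+1}$, of codimensions $p(k)$ and $p(k+1)$, such that $S_1I\subset J$. The subscheme attached to a pair is cut out by $I$. Fixing such a $k$, we obtain subschemes $X_\nu$ which contain $f_\nu(M)$ and converge to $X$ in the Hilbert scheme.

The tangent space of the Hilbert scheme at $X$ is the space of sections of the normal bundle of $X$. These sections lift to $T_{1,0}\cp^N|_X$, because $H^1(X,T_{1,0}X)=0$. The lifts extend to vector fields on $\cp^N$, by the Euler sequence, because $H^1(X,\oc)=0$ and the linear system is complete. So the map $g\mapsto gX$ is a submersion from $PGL(N+1,\cb)$ onto a neighborhood of $X$ in the Hilbert scheme.

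Hence $X_\nu=g_\nu X$ with $g_\nu\to1$. The CR maps $g_\nu^{-1}f_\nu:M_\nu\to X$ converge to the inclusion, so they are generic CR embeddings for $\nu$ large. This proves (iv)$\Rightarrow$(i).

\subsection{Perturbations which are not projective}

We first isolate an obstruction to projectivity. The \emph{residue divisor} of a closed meromorphic $1$-form is the sum of the components of its polar set, each weighted by $(2\pi i)^{-1}$ times the period along a meridian.

\begin{lem}\label{res}
Let $U$ be a connected complex manifold of dimension $n$. Assume that its field of meromorphic functions is finitely generated of transcendence degree at most $n$, that $U$ has a holomorphic immersion in a projective space, and that $U$ carries no nonzero holomorphic $1$-form. Let $\eta$ be a closed meromorphic $1$-form with residue divisor $D-tD'$, where $D$ and $D'$ are integral divisors and $t\notin\qb$. Then, for some $m\geq1$, $mD$ and $mD'$ are divisors of meromorphic functions.
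\end{lem}

\begin{proof}
Let $Z$ be a smooth projective model of the field of meromorphic functions, and let $\psi:U\dashrightarrow Z$ be the corresponding meromorphic map. Because of the immersion, $Z$ has dimension $n$ and $\psi$ has generic rank $n$. Holomorphic $1$-forms on $Z$ pull back to holomorphic forms on $U$, so $b_1(Z)=0$.

Every meromorphic $1$-form on $U$ is a combination, with meromorphic coefficients, of the differentials of $n$ independent meromorphic functions. Hence $\eta=\psi^*\eta'$, where $\eta'$ is a closed rational form on $Z$. Let $\sum c_iZ_i$ be its residue divisor. By the residue theorem, $\sum c_i[Z_i]=0$ in $H^2(Z,\cb)$. Computing the periods of $\eta$ along meridians in $U$, we get
$$D-tD'=\sum c_i\,\psi^*Z_i.$$

Apply to both relations a $\qb$-linear map $\lambda:\cb\to\qb$ such that $\lambda(1)=1$ and $\lambda(t)=0$. We obtain $D=\psi^*\Delta$, where $\Delta=\sum\lambda(c_i)Z_i$ is zero in $H^2(Z,\qb)$. Since $b_1(Z)=0$, a multiple of $\Delta$ is principal. The same argument with $\lambda(1)=0$ and $\lambda(t)=-1$ applies to $D'$.
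\end{proof}

The next proposition gives (ii)$\Rightarrow$(iv), and so completes the proof of Theorem \ref{main}.

\begin{prop}\label{nonproj}
Assume $H^2(X,M;\cb)\neq0$. There is a smooth family $J_t$ of complex structures on a neighborhood $U$ of $M$, with $J_0$ the given one, having the following property. For every sufficiently small irrational $t$, the CR manifold $M_t$ induced by $J_t$ has no $\mathcal C^1$ CR embedding in a projective space.
\end{prop}

\begin{proof}
\emph{Construction.} A nonzero class in $H^2(X,M;\zb)$ is the relative Chern class of a holomorphic line bundle $\Lambda$ on $X$ with a smooth nowhere vanishing section $s$ over $M$. Extend $s$ to a neighborhood of $M$.

Let $\Lambda^\times$ be the complement of the zero section, and let $\xi$ be the Euler field of the fibers. Choose a one-parameter subgroup $\cb^*\to G$ which acts nontrivially on $X$, and let $\tau$ be the holomorphic vector field that it generates on $\Lambda^\times$. Set
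$$\xi_t=\xi+t\tau.$$

For a small neighborhood $U$ of $M$ and $t$ small, the holomorphic foliation defined by $\xi_t$ is transverse to $s(U)$. It induces a complex structure $J_t$ on $U$, and we write $U_t=(U,J_t)$. Projection along the leaves is a holomorphic submersion $\varpi$ from a disc bundle around $s(U)$ onto $U_t$.

If $Z\in T_{0,1}U_t$, the $(1,0)$ part of $ds(Z)$ is equal to $a_t(Z)\xi_t$. This defines a $(0,1)$-form $a_t$ depending smoothly on $t$, with $a_0=s^{-1}\opa s$.

There are nonzero rational functions $g,h$ on $\Lambda^\times$ and an integer $k\geq1$ such that
$$\xi g=0,\quad\tau g=kg,\qquad\xi h=kh,\quad\tau h=0.$$
Indeed, take for $g$ the quotient of two sections of $L$ with different weights under $\cb^*$. Take also a rational section $h_0$ of $\Lambda^{-1}$ which has some weight $k'$, and regard it as a function on $\Lambda^\times$. Then set $h=h_0^kg^{-k'}$.

The closed form $dg/g-t\,dh/h$ annihilates $\xi_t$. So it equals $\varpi^*\eta$ for a closed meromorphic form $\eta$ on $U_t$. The divisors of $g$ and $h$ are invariant under $\xi_t$, so they equal $\varpi^*D$ and $\varpi^*D'$ for divisors $D,D'$ on $U_t$. The residue divisor of $\eta$ is $D-tD'$.

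\emph{If $t$ is small and irrational and $M_t$ is projective, then $a_t$ is exact on $M_t$.} By (A), the embedding extends to a holomorphic immersion of a thin tube around $M$ in $U_t$. Replace $U$ by this tube. By \eqref{ext} and Proposition \ref{semi}(a), $\Theta_{M_t}^*$ has no nonzero CR section. So $U_t$ has no nonzero holomorphic $1$-form.

By (B) and Lemma \ref{res}, there are meromorphic functions $g',h'$ on $U_t$ with divisors $mD$ and $mD'$. Then $u=g^m/\varpi^*g'$ and $v=h^m/\varpi^*h'$ are holomorphic and nowhere zero near $s(U)$, and
$$\frac{du}u-t\,\frac{dv}v=\varpi^*\Big(m\eta-\frac{dg'}{g'}+t\,\frac{dh'}{h'}\Big).$$
The form in parentheses is therefore holomorphic on $U_t$, so it is zero.

The periods of $du/u$ and $dv/v$ lie in $2\pi i\zb$, and $t$ is irrational. Hence they vanish. So $\Phi=(mk)^{-1}\log v$ is a single valued holomorphic function, and $\xi_t\Phi=1$. It follows that $a_t=\opa(\Phi\circ s)$ on $U_t$.

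\emph{Conclusion.} Suppose that $M_t$ is projective for a sequence of irrational numbers tending to $0$. By Proposition \ref{semi}(c), $a_0=\opa_b\varphi$ on $M$ for some function $\varphi$. Then $e^{-\varphi}s$ is a nowhere vanishing CR section of $\Lambda$. By \eqref{ext}, this section and its inverse extend to $X$, and the product of the extensions is $1$. Thus $s$ is homotopic to the restriction of a trivialization of $\Lambda$ on $X$. The relative Chern class is zero, a contradiction.
\end{proof}

For $t$ small, the anticanonical bundle of $U_t$ still has positive curvature near $M$. So the existence of a positive line bundle does not make a compact $2$-concave CR manifold projective.

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{orbit}]
The closed orbit $M$ is compact, connected and generic. Let $K_\cb\subset G$ be the complexification of a maximal compact subgroup of the real form. By Matsuki duality \cite{MUV,BL}, the open orbit $O$ of $K_\cb$ in $X$ contains $M$ and deformation retracts onto it. This orbit is Zariski open.

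Suppose that $X\setminus O$ contains a divisor. The section defining it does not vanish on $M$, so its inverse extends to $X$ by \eqref{ext}. This is absurd. Hence $X\setminus O$ has complex codimension at least $2$, and $H^2(X,M;\cb)=H^2(X,O;\cb)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tube}]
Let $d$ and $c$ be the dimension and the codimension of $Y$. Its normal bundle is Griffiths positive for the Fubini--Study metric. So the boundary $M$ of a thin tube is Levi nondegenerate, of signature $(c-1,d)$ (cf.\ \cite{Ba}), and it is $2$-concave.

Since $M$ is an $S^{2c-1}$-bundle over $Y$, we have
$$H^2(\cp^n,M;\cb)\simeq H^2(\cp^n,Y;\cb)\simeq H^1(Y,\cb).$$
Now apply Theorem \ref{main} and Proposition \ref{nonproj}. By Gray's theorem \cite{Gr}, the structures $M_t$ become horizontal after pulling them back by diffeomorphisms which tend to the identity.
\end{proof}

Instability does not require a fundamental group. For $n\geq3$, the boundary of a thin tube around the diagonal of $\cp^n\times\cp^n$ is simply connected and has signature $(n-1,n)$. It is unstable, because $\oc(1,-1)$ is topologically trivial on it.

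\section{Classification of the perturbations in $\cp^n$}\label{s5}

We now prove Theorem \ref{moduli}. Let $U$ be a tubular neighborhood of $M$, and let $\pi:\Sigma_U\to U$ be the restriction of the Hopf fibration. Let $\wt\Sigma\subset\wt\Sigma_U$ be the universal coverings of $\Sigma$ and $\Sigma_U$.

The circle action has a generator $\pa_\theta$, whose flow lifts to the coverings. At time $2\pi$ the lifted flow is a central element $z$ of $\Gamma$. A tensor $u$ has \emph{weight} $k$ if its Lie derivative along $\pa_\theta$ is $iku$.

\subsection{The complex structures $J_\rho$}

Let $\rho:\Gamma\to SL(n+1,\cb)$ be close to the trivial representation on a finite set of generators. Set
$$A=I+\frac1{2\pi i}\log\rho(z).$$
This matrix commutes with $\rho(\Gamma)$, and its trace is $n+1$. A \emph{$\rho$-map} is a map $F$ from $\wt\Sigma$ or $\wt\Sigma_U$ to $\cb^{n+1}$ such that
$$F\circ\gamma=\rho(\gamma)F\quad(\gamma\in\Gamma),\qquad\pa_\theta F=iAF.$$
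The inclusion of the sphere in $\cb^{n+1}$ gives such a map $F^0$ for the trivial representation. We only consider $\rho$-maps which are $\ci$-close to $F^0$ on a large compact set.

The linear vector field $x\mapsto Ax$ defines a holomorphic foliation of $\cb^{n+1}\setminus\{0\}$, which is invariant under $\rho(\Gamma)$. A $\rho$-map sends the orbits of $\pa_\theta$ into leaves. Composing it with local first integrals of the foliation, we get local functions on $M$, or on $U$. They define a CR structure on $M$, or a complex structure on a slightly smaller $U$.

In both cases the bundle of $(0,1)$-vectors is $\pi_*(\ker dF)$, where $dF$ is extended to complex vectors. The structure does not change if $F$ is replaced by $e^{\lambda A}F$, where $\lambda$ is a small function on the base.

To construct $\rho$-maps, take a finite partition of unity $\chi_j$ on $U$ and local sections $s_j$ of $\wt\Sigma_U\to U$ near the supports of the $\chi_j$. Over the domain of $s_j$ there is a unique $\rho$-map $F_j$ which equals $F^0$ on the image of $s_j$. Set $F_\rho=\sum\chi_jF_j$. This $\rho$-map depends continuously on $\rho$, and equals $F^0$ when $\rho$ is trivial. We let $J_\rho$ be the complex structure that it defines.

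\begin{lem}\label{real}
The CR structures defined by $\rho$-maps on $\wt\Sigma$ close to $F^0$ are those induced by embeddings $M\to(U,J_\rho)$ close to the inclusion.
\end{lem}

\begin{proof}
Such an embedding has an equivariant lift $\wt f:\wt\Sigma\to\wt\Sigma_U$ close to the inclusion, and $F_\rho\circ\wt f$ defines the induced structure.

Conversely, the map $(\lambda,p)\mapsto e^{\lambda A}F_\rho(p)$ is an equivariant local diffeomorphism from $\rb\times\wt\Sigma_U$ to $\cb^{n+1}$. So a $\rho$-map $F$ can be written in a unique way as $e^{\lambda A}F_\rho\circ\wt f$, with $\lambda$ real and small and $\wt f$ close to the inclusion. By uniqueness, $\lambda$ is invariant and $\wt f$ is equivariant. The map $\wt f$ descends to the required embedding.
\end{proof}

\subsection{A flat connection}

Let $M'$ be a small perturbation of $M$. Each object constructed below tends to the corresponding unperturbed object when $M'\to M$.

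For a $\rho$-map $F$ on $\wt\Sigma$, set
$$\kappa_F=\pa_\theta\lrcorner(dF_0\wedge\dots\wedge dF_n),$$
where $F_0,\dots,F_n$ now denote the components of $F$. This form is defined on $\Sigma$ and has weight $n+1$. It generates the pullback of the canonical bundle of the CR structure defined by $F$.

Let $\kappa$ be the orthogonal projection of $\kappa_{F^0}$ on $\pi^*K_{M'}$, for an invariant metric. Set $\Omega=d\kappa/(i(n+1))$. Locally $\kappa=e^{i(n+1)\theta}\alpha$, where $\alpha$ generates $K_{M'}$. By integrability $d\alpha=\beta\wedge\alpha$ for some $1$-form $\beta$, so
\begin{equation}\label{omega}
\Omega=e^{i(n+1)\theta}\Big(d\theta+\frac{\beta}{i(n+1)}\Big)\wedge\alpha.
\end{equation}
Thus $\Omega$ is closed, decomposable and nowhere zero. Its factors span an invariant subbundle $\tc\subset T_\cb^*\Sigma$ of rank $n+1$. The annihilator $\vc$ of $\tc$ is involutive, and it projects isomorphically onto $H_{0,1}M'$.

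The sections of weight $k$ of $\tc^{\otimes a}\otimes(\tc^*)^{\otimes b}$ are the sections of a CR bundle on $M'$, whose $\opa_b$ is the Lie derivative along $\vc$. For the unperturbed structure, $dF^0$ is a CR frame of $\tc$ of weight $1$. So in that case the bundle is a sum of copies of $\oc(k-a+b)$. By \eqref{ext}, \eqref{h1} and Proposition \ref{semi}(a), we obtain:
\medskip

$(*)$ \emph{If $k-a+b<0$ and the perturbation is small enough, this bundle and its direct summands have no cohomology in degrees $0$ and $1$.}
\medskip

We shall use $(*)$ for only finitely many triples $(k,a,b)$. A connection $\nabla$ on $\tc$ is called \emph{torsion free} if the alternation of $\nabla e$ is $de$ for every section $e$ of $\tc$. Along $\vc$, such a connection coincides with the Lie derivative.

\begin{lem}\label{flat}
The bundle $\tc$ has a unique invariant torsion free flat connection $\nabla$. It tends to the connection for which $dF^0$ is parallel when $M'\to M$. Moreover $\nabla\Omega=0$.
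\end{lem}

\begin{proof}
Let $e^0,\dots,e^n$ be the orthogonal projections on $\tc$ of the components of $dF^0$. They form a frame of weight $1$. Since $\vc$ is involutive, we can write $de^j=\sum_k\omega^j_k\wedge e^k$. Take the solution $\omega$ of least pointwise norm. It is invariant and tends to $0$, and $\nabla e^j=\sum_k\omega^j_k\otimes e^k$ is an invariant torsion free connection.

By Cartan's lemma, the other ones are obtained by adding an invariant section $S$ of $\mathrm{Hom}(\tc,S^2\tc)$.

The curvature $\mathcal R=d\omega-\omega\wedge\omega$ satisfies $\sum_k\mathcal R^j_k\wedge e^k=0$. Hence $\mathcal R$ vanishes on $\vc\times\vc$, and for $Z\in\vc$ the tensor $r(Z)=Z\lrcorner\mathcal R$ belongs to $\mathrm{Hom}(\tc,S^2\tc)$. So $r$ is an invariant $(0,1)$-form with values in this bundle. It tends to $0$, and it is $\opa_b$-closed by the Bianchi identity.

Adding $S$ to $\nabla$ replaces $r$ by $r+\opa_bS$, because the term quadratic in $S$ is annihilated by $\vc$. By $(*)$ there is exactly one $S$ for which $r$ becomes zero. By Proposition \ref{semi}(b), this $S$ tends to $0$.

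For the corrected connection, $\mathcal R$ is an invariant section of $\Lambda^2\tc\otimes\mathrm{End}\,\tc$. It is a CR section by the Bianchi identity, so it vanishes by $(*)$. This proves existence and uniqueness.

Finally write $\nabla\Omega=\zeta\otimes\Omega$. The $1$-form $\zeta$ is invariant, and it is closed because $\nabla$ is flat. Since $\zeta\wedge\Omega=d\Omega=0$, it is a section of $\tc$. It is thus an invariant CR section of $\tc$, and it vanishes by $(*)$.
\end{proof}

\subsection{Proof of Theorem \ref{moduli}}

(i) The parallel sections of $\tc$ over $\wt\Sigma$ are closed $1$-forms. Let $\phi=(\phi_0,\dots,\phi_n)$ be the basis of this space which equals $(e^0,\dots,e^n)$ at a base point. It tends to $dF^0$ on compact sets.

The group $\Gamma$ and the flow of $\pa_\theta$ commute and preserve $\nabla$. Hence
$$\gamma^*\phi=\rho(\gamma)\phi,\qquad\mathcal L_{\pa_\theta}\phi=iA\phi,$$
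where $\rho$ is a representation close to the trivial one, and $A$ is close to $I$ and commutes with $\rho(\Gamma)$. We have $\rho(z)=e^{2\pi iA}$, so $A$ is the matrix associated with $\rho$ above. Since $\Omega$ is parallel and defined on $\Sigma$, $\det\rho=1$.

Set $F=-iA^{-1}\phi(\pa_\theta)$. By Cartan's formula, $dF=\phi$. Thus $F$ is a $\rho$-map close to $F^0$, and $\pi_*(\ker dF)=\pi_*\vc=H_{0,1}M'$. Lemma \ref{real} now gives (i).

(ii) By Lemma \ref{real}, it is enough to consider a $\rho'$-map $F'$ close to $F^0$ which also defines $M'$. Let $A'$ be the associated matrix. We have $\kappa=e^{(n+1)\lambda}\kappa_{F'}$ for a small function $\lambda$ on $M$.

Replacing $F'$ by $e^{\lambda A'}F'$ multiplies $\kappa_{F'}$ by $e^{(n+1)\lambda}$, because $A'$ has trace $n+1$. So we may assume $\kappa_{F'}=\kappa$. Then $dF'_0\wedge\dots\wedge dF'_n=\Omega$, and $dF'$ is a frame of $\tc$ over $\wt\Sigma$.

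Declaring this frame parallel defines an invariant torsion free flat connection on $\tc$. By Lemma \ref{flat} this connection is $\nabla$. Hence $dF'=g\,dF$ for a constant matrix $g$, and $\rho'=g\rho g^{-1}$.

(iii) If $\rho$ is trivial, then $(U,J_\rho)$ is an open subset of $\cp^n$, and $M'$ is embedded in it.

Conversely, assume that $M'$ has a CR embedding in $\cp^n$. The embedding is generic, since $\Theta_{M'}$ has rank $n$. So the space of CR sections of $K_{M'}^{-1}$ has dimension at least that of the space of forms of degree $n+1$ on $\cb^{n+1}$. By \eqref{omega}, pairing with $\kappa$ identifies these sections with the functions $u$ on $\Sigma$ which have weight $n+1$ and are annihilated by $\vc$.

For such a function, $du=\sum u_j\,dF_j$, and the $u_j$ are again annihilated by $\vc$, because $d(du)=0$. Iterating, we see that $\nabla^{n+2}u$ is a CR section of $\tc^{\otimes(n+2)}$ of weight $n+1$. It vanishes by $(*)$. So $u=Q(F)$ for a polynomial $Q$ of degree at most $n+1$.

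The polynomial $Q$ is determined by $u$, since $dF_0,\dots,dF_n$ are independent. It is invariant under $\rho(\Gamma)$ and satisfies $dQ_x(Ax)=(n+1)Q(x)$. As $A$ is close to $I$, this forces $Q$ to be homogeneous of degree $n+1$.

Comparing dimensions, we find that every form of degree $n+1$ is invariant under $\rho(\Gamma)$. So $\rho(\Gamma)$ consists of scalar matrices whose $(n+1)$-th power is $I$. Since $\rho$ is close to the trivial representation, it is trivial. \qed

\end{document}
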